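\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Ramsey bounds for complete multipartite graphs\\ versus books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_{k,n}$ be the book on $n$ vertices with spine $K_k$, where $k\ge2$, and let $H=K_p(a_1,\dots,a_p)$ with $a_1\le\dots\le a_p$. Put $M=n-1+k(a_2-1)$. For bounded $a_{p-1}$ and $a_p\le\delta n$, Fan and Lin proved that $r(H,B_{k,n})\le(p-1)M+1$ if $a_1=1$, with equality if $a_2$ divides $n-1-k$. We study what happens without these two hypotheses.

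Let $\rho$ be the remainder of $n-1-k$ modulo $a_2$, and let $D=\min\{\rho,k-1\}$, except that $D=1$ if $(a_2,k,\rho)=(3,3,2)$. For large $n$ we show that $r(K_{1,a_2},B_{k,n})=M-D+1$, and that for $p\ge3$ and $a_1=1$,
$$r(H,B_{k,n})\le(p-1)M-\lceil(p-1)D/2\rceil+1.$$
This is optimal in every residue class: equality holds if $\rho<k$ or if $a_3$ exceeds a constant, and it can fail otherwise. For $a_1\ge2$, $a_2\ge a_1^2-3a_1+3$ and bounded $a_3$, we prove that $r(H,B_{k,n})\le r(K_{a_1,a_2},B_{k,n})+(p-2)M$, which is within $(p-2)k$ of the truth and is sometimes exact. We also show that a conjecture of Fox, He and Wigderson fails whenever $p\ge3$ and $a_2\ge2$. The regularity lemma is not used.
\end{abstract}

\section{Introduction}

The Ramsey number $r(H_1,H_2)$ is the least $N$ such that every graph $G$ of order $N$ contains $H_1$ or has $H_2$ in its complement $\overline G$. Burr \cite{bur} noted that $r(H_1,H_2)\ge(\chi(H_1)-1)(n-1)+s(H_1)$ for connected $H_2$ of order $n\ge s(H_1)$, where $s(H_1)$ is the least size of a class in a proper $\chi(H_1)$-coloring of $H_1$. Following Burr and Erd\H{o}s \cite{be}, $H_2$ is called {\em $H_1$-good} when equality holds.

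The book $B_{k,n}$ consists of a clique $K_k$ and $n-k$ further vertices joined to all of it. Throughout, $k\ge2$, and $H=K_p(a_1,\dots,a_p)$ is the complete $p$-partite graph with classes of sizes $a_1\le\dots\le a_p$. Nikiforov and Rousseau \cite{nr,nr09} proved with the regularity lemma that large books are $K_p$-good, and much more. Fox, He and Wigderson \cite{fox} showed without that lemma that, for bounded $a_{p-1}$ and $a_p\le\delta n$, the book is $H$-good exactly when $a_1=a_2=1$.

Let $d_k(n,F)$ be the largest $d$ such that some $F$-free graph of order $n+d-1$ has at most $k-1$ vertices of degree less than $d$. The 2021 preprint of \cite{fox} proposed the following formula; see \cite[Conjecture 1.1]{fl}.

\begin{conjecture}[Fox, He and Wigderson]\label{conj}
For $k,p,t\ge2$ there is $\delta>0$ such that, if $a_{p-1}\le t$ and $a_p\le\delta n$, then $r(H,B_{k,n})=(p-1)(n-1)+d_k(n,K_{a_1,a_2})+1$.
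\end{conjecture}

Fan and Lin \cite{fl} disproved this for $a_1=1<a_2$ and $(k,p)\ne(2,2)$, and left the case $a_1\ge2$ open. Their main result is as follows.

\begin{theorem}[Fan and Lin \cite{fl}]\label{FL}
For $k,p,t\ge2$ there is $\delta>0$ such that, if $n$ is large, $a_1=1$, $a_{p-1}\le t$ and $a_p\le\delta n$, then
$$r(H,B_{k,n})\le(p-1)\big(n-1+k(a_2-1)\big)+1,$$
with equality if $a_2\mid(n-1-k)$.
\end{theorem}

They obtained the same conclusion for $K_p(1,a,b,\dots,b)$ with $b\le\delta\ln n$. Theorem \ref{FL} has since been extended to generalized books and to star-critical Ramsey numbers, again under $a_1=1$ and a divisibility condition; see Huang, Lin and Niu \cite{hln} and the references there. Liu and Li \cite{ll} characterized the fixed graphs $H_1$ with $s(H_1)=1$ for which large books are $H_1$-good.

In this paper, we first treat all residues of $n$. We always write
$$a=a_2,\qquad M=n-1+k(a-1),$$
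we let $\rho\in\{0,\dots,a-1\}$ be the remainder of $n-1-k$ (equivalently, of $M$) modulo $a$, and we put
$$D=\begin{cases}1&\text{if }(a,k,\rho)=(3,3,2),\\ \min\{\rho,k-1\}&\text{otherwise.}\end{cases}$$
The first result concerns $p=2$. Its case $a=2$ follows from the formula of Chv\'atal and Harary \cite{ch} for $r(K_{1,2},\cdot)$.

\begin{theorem}\label{star}
For all $a\ge1$ and $n>k\ge2$ we have $r(K_{1,a},B_{k,n})\le M-D+1$. Equality holds if $n$ is large in terms of $a$ and $k$.
\end{theorem}

One might expect each of the $p-1$ parts of an extremal graph for $H$ to lose $D$ vertices. In fact, two parts can share the loss.

\begin{theorem}\label{main}
For $k\ge2$, $p\ge3$ and $a\ge1$ there are $\delta>0$ and $b_0$ such that the following holds. If $a_1=1$, $a_2=a$ and $a_p\le\delta^{a_{p-1}}n$, then
$$(p-1)(M-D)+1\le r(H,B_{k,n})\le(p-1)M-\left\lceil\frac{(p-1)D}2\right\rceil+1.$$
The upper bound is attained if $\rho<k$, and also if $a_3\ge b_0$.
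\end{theorem}

Thus $r(H,B_{k,n})$ is determined for all large $n$ if $a_2\le k$ or $a_3\ge b_0$. Also, the bound of Theorem \ref{FL} is attained only if $a_2\mid(n-1-k)$. The condition $a_p\le\delta^{a_{p-1}}n$ forces $n$ to be large, and it covers both the linear and the logarithmic range of \cite{fl}. It is natural to ask whether the upper bound is attained for every $a_3$. It is not, so no formula independent of $a_3$ can cover all cases.

\begin{proposition}\label{dep}
There is an absolute constant $\beta>0$ such that, if $k=2$, $a\le b\le\beta a^2$, $\rho\ge2$ and $n$ is large, then $r(K_3(1,a,b),B_{2,n})=2M-1$. This is the lower bound in Theorem \ref{main}.
\end{proposition}

Next we turn to $a_1\ge2$. Here the answer involves $r(K_{a_1,a_2},B_{k,n})$, which is not known in general even for $C_4$. We reduce the problem to that number.

\begin{theorem}\label{main-2}
For $k,t\ge2$ and $p\ge3$ there are $\delta,C>0$ such that the following holds. If $a_1\ge2$, $a_3\le t$ and $a_p\le\delta^{a_{p-1}}n$, then, with $r_0=r(K_{a_1,a_2},B_{k,n})$,
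$$r_0+(p-2)(M-k)\le r(H,B_{k,n})\le\max\big\{r_0,\;n+Cn^{1-1/(a_1-1)}\big\}+(p-2)M.$$
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that $a_2\ge a_1^2-3a_1+3$, which is automatic for $a_1\le3$. Then, for large $n$,
$$0\le r(K_{a_1,a_2},B_{k,n})+(p-2)M-r(H,B_{k,n})\le(p-2)k.$$
The difference is $0$ if $(a_1,a_2)\in\{(2,2),(2,3),(3,4)\}$ and $a_2\mid(n-1-k)$.
\end{corollary}

This is a Ramsey counterpart of the theorem of Erd\H{o}s and Simonovits \cite{es} on the Tur\'an number of $H$ for $a_1\le3$, and our lower bound uses their construction. A related bound for fixed $H$ and large trees $T$, namely $r(H,T)\le(p-1)(r(K_{a_1,a_2},T)-1)+a_1$, is the subject of a recent preprint of Li \cite{li}.

\medskip
Section \ref{disp} deals with Conjecture \ref{conj}, and Section \ref{pre} contains the tools. Theorems \ref{star}, \ref{main} and \ref{main-2} are proved in Sections \ref{pf-0}, \ref{pf-1} and \ref{pf-2}. Section \ref{clu} discusses the hypotheses and what remains open.

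\medskip\noindent{\bf Notation.} We put $q=p-1$. For a vertex set $K$ of $G=(V,E)$, let $N(K)$ be the {\em union} of the neighborhoods of its vertices, and let $N[K]=K\cup N(K)$. We write $d_A(v)=|N(v)\cap A|$, and a vertex counts as a non-neighbor of itself. Call $G$ {\em admissible} if $\overline G$ contains no $B_{k,n}$, that is, if
$$|V\setminus N(K)|\le n-1\quad\text{for every independent $k$-set }K.$$
Since books are connected, a join of admissible graphs is admissible. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$ and the fixed parameters.

\section{Conjecture \ref{conj} fails for all $p\ge3$ and $a_2\ge2$}\label{disp}

The following observation goes back to Erd\H{o}s and Simonovits \cite{es}.

\begin{lemma}\label{join}
Let $F$ be an admissible graph with maximum degree at most $a-1$ and with no $C_3$ or $C_4$. Then $r(H,B_{k,n})\ge r(K_{a_1,a},B_{k,n})+(p-2)|F|$.
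\end{lemma}
\pf Let $H_j=K_j(a_1,a,\dots,a)$, so that $H_p\subseteq H$. It suffices to show that if $j\ge2$ and $G$ is $H_j$-free, then the join of $G$ and $F$ is $H_{j+1}$-free.

Consider a copy of $H_{j+1}$ in the join. Deleting any one class leaves a graph containing $H_j$, so $F$ meets at least two classes. Hence the part of the copy in $F$ consists of one vertex $y$ of some class and at most $a-1$ vertices of another class $Y$. If $Y$ has a vertex in $G$, use it in place of $y$ and discard the rest of $Y$. This gives $H_j\subseteq G$. Otherwise $|Y|=a_1<a$, and $G$ contains $K_j(a-1,a,\dots,a)\supseteq H_j$.\qed

Let $a\ge2$, and let $F$ be a maximum matching on $n$ vertices. It is admissible because $k\ge2$. The graph defining $d_k(n,K_{a_1,a})$ is admissible too, so $r(K_{a_1,a},B_{k,n})\ge n+d_k(n,K_{a_1,a})$. Lemma \ref{join} gives
$$r(H,B_{k,n})\ge(p-1)(n-1)+d_k(n,K_{a_1,a_2})+(p-1).$$
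This contradicts Conjecture \ref{conj} for every $p\ge3$ and $a_2\ge2$, whatever the value of $a_1$.

\section{Preliminaries}\label{pre}

\subsection{Basic tools}

We use three standard facts.

\medskip
(F1) For fixed $d,g\ge1$ and every large even $m$, there is a $d$-regular graph of order $m$ with no cycle of length at most $g$ (see \cite{bol}; the case $d\le2$ is trivial).

(F2) An $H$-free graph with at least $2^{a_1+\dots+a_{p-1}+z}a_p$ vertices has an independent set of size $z$. Indeed, $f(m,z)=r(B_{m,m+a_p},K_z)$ satisfies the Erd\H{o}s--Szekeres recursion $f(m,z)\le f(m-1,z)+f(m,z-1)$, with $f(0,z)\le a_p$ and $f(m,1)=1$.

(F3) Given $m$ and $\sigma>0$, among sufficiently many events of probability at least $\sigma$ there are $m$ whose intersection has probability at least $\sigma^m/2$. This follows by convexity, on counting the $m$-sets of events that occur.

\begin{lemma}\label{avg}
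If $A$ is an independent set of size at least $k$ in an admissible graph, then
$$\sum_{v\in V}\max\left\{0,\;1-k\frac{d_A(v)}{|A|}\right\}\le n-1.$$
\end{lemma}
\pf The term for $v$ is at most the probability that $v\notin N(K)$, where $K$ is a uniformly random $k$-subset of $A$.\qed

\subsection{The stable structure}

The next lemma describes the graphs we must consider. The first step of its proof is the greedy embedding of Fox, He and Wigderson \cite{fox}. After that, averaging replaces the stability theorem.

\begin{lemma}\label{stab}
Let $k\ge2$, $p\ge3$, $t\ge1$ and $0<\delta\ll\eps\ll1$. Suppose $a_1\le t$ and $a_p\le\delta^{a_{p-1}}n$. Every admissible $H$-free graph $G$ of order $N\ge q(n-1)$ has disjoint vertex sets $T_1,\dots,T_q$ with the following properties.

\medskip
(i) $N\le(q+\eps)n$ and $|T_i|\ge(1-\eps)n$. Hence $|T_i|\le(1+p\eps)n$, and at most $p\eps n$ vertices lie in no $T_i$.

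(ii) Each $v\in T_i$ has at most $\eps n$ neighbors in $T_i$, and at most $\eps n$ non-neighbors in $T_j$ for each $j\ne i$.

(iii) For $m\in\{2,3\}$, no copy of $K_m(a_1,\dots,a_m)$ in $G$ has at least $4p\eps n$ common neighbors in each of $p-m$ of the sets $T_i$.
\end{lemma}
\pf Take $\delta\ll\mu\ll\beta\ll\eps$ with $1/\mu$ an integer. Let $s=a_{p-1}$ and $x_j=s\mu^{j-p}$. Each pigeonhole argument below needs at most $c^sa_p$ vertices, for some $c=c(k,p,t,\mu)$, and $c^sa_p\le(c\delta)^sn\le\mu n$. Implied constants depend only on $k,p,t$.

We first find an induced $K_j(x_j,\dots,x_j)$ for $j=1,\dots,q$. For $j=1$ use (F2). Given one with classes $X_1,\dots,X_j$, let $U_i=\{v:d_{X_i}(v)<\mu x_j\}$ and $U_0=V\setminus\bigcup_{i=1}^jU_i$. Lemma \ref{avg} gives $|U_i|\le n/(1-k\mu)$ for $i\ge1$. Split $U_0$ into at most $2^{qx_1}$ groups according to the neighborhood in $\bigcup X_i$. Each group is completely joined to $x_{j+1}$ vertices of every $X_i$. If $j<q$, then $|U_0|\ge n/2$. By (F2), some group has an independent set of size $x_{j+1}$, which completes the step. For $j=q$, each group has fewer than $a_p$ vertices since $G$ is $H$-free, so $|U_0|\le\mu n$. We keep the sets $X_i,U_i$ of this last stage.

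Let $U_i'$ consist of the $v\in U_i$ with fewer than $x_q/(2t+2)$ non-neighbors in each $X_j$, $j\ne i$. These sets are disjoint. Let $b$ be the number of vertices outside $U_0\cup\bigcup U_i'$. Let $K_i$ be a random $k$-subset of $X_i$. If $v\in U_i$, then $\Pr(v\notin N(K_i))\ge1-k\mu$. If moreover $v\notin U_i'$, then $\Pr(v\notin N(K_j))\ge(4t+4)^{-k}$ for some $j\ne i$. Admissibility gives
$$q(n-1)\ge(1-k\mu)(N-\mu n)+(4t+4)^{-k}b.$$
Hence $N=qn+O(\mu n)$ and $b=O(\mu n)$. With the upper bounds on the $|U_i|$, this yields $|U_i'|=n+O(\mu n)$ for all $i$.

Each $U_i'$ spans at most $\beta n^2$ edges. Otherwise, by convexity, some $a_1$ of its vertices have at least $\beta^tn/2$ common neighbors in $U_i'$. Among these common neighbors, $a_p$ have the same neighborhood in $\bigcup X_j$. The resulting $K_{a_1,a_p}$ has at least $x_q/2\ge s$ common neighbors in each $X_j$, $j\ne i$, so $H\subseteq G$.

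Now choose $k$ vertices of $U_i'$ independently at random. With probability $1-O(\beta)$ they form an independent $k$-set, so
$$\sum_{v\in V}\big(1-d_{U_i'}(v)/|U_i'|\big)^k\le n+O(\beta n).$$
The vertices of $U_i'$ contribute at least $n-O(\beta n)$, so the others contribute $O(\beta n)$. By H\"older's inequality there are $O(\beta^{1/k}n^2)$ non-edges between $U_i'$ and $U_j'$. Obtain $T_i$ from $U_i'$ by deleting the vertices with more than $\eps n$ neighbors in $U_i'$ or more than $\eps n$ non-neighbors in another $U_j'$. Only $O(\beta^{1/k}n/\eps)$ vertices are deleted, so (i) and (ii) hold.

Suppose that (iii) fails. Then $l=p-m\ge1$, as $G$ is $H$-free. Let $A_1,\dots,A_l$ be the common neighborhoods in question. For $j=1,\dots,l$ we find sets $Y_i\subseteq A_i$ $(i\le j)$ of size $2^{l-j}s$ that are completely joined to each other. This is trivial for $j=1$. Given such sets with $j<l$, property (ii) shows that at most $2\eps n$ vertices of $A_{j+1}$ miss more than half of a given $Y_i$. So at least $2p\eps n$ vertices of $A_{j+1}$ are adjacent to at least half of every $Y_i$, and $2^pa_p$ of them have the same neighborhood in $\bigcup Y_i$. This completes the step, and shows that $Y_l$ may be taken of size $a_p$. Hence $H\subseteq G$, a contradiction.\qed

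\section{Proof of Theorem \ref{star}}\label{pf-0}

In a graph of maximum degree at most $a-1$, define the {\em loss} of an independent set $I$ by
$$\lambda(I)=a|I|-|N[I]|.$$
The loss is nonnegative and does not decrease when $I$ is enlarged. If the graph has order $M-e$ and $K$ is an independent $k$-set, then
\begin{equation}\label{loss}
|V\setminus N(K)|=n-1-e+\lambda(K).
\end{equation}
So the graph is admissible if and only if every independent $k$-set has loss at most $e$.

Suppose that the graph is $(a-1)$-regular with no cycle of length at most $2k$, and that $1\le|I|\le k$. The edges at $I$ form a forest, so $(a-1)|I|\le|N[I]|-1$. That is,
\begin{equation}\label{girth}
\lambda(I)\le|I|-1.
\end{equation}
The lower bound in Theorem \ref{star} comes from the following lemma.

\begin{lemma}\label{F}
For large $n$ there is an admissible graph $F$ of order $M-D$ and maximum degree at most $a-1$, each component of which is complete or has girth at least $5$. It is the disjoint union of copies of $K_a$ and a graph $F_0$ of order at most $m_0=m_0(a,k)$. If $D=\rho$, then $F_0$ has no vertices.
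\end{lemma}
\pf If $D=\rho$, then $a\mid M-D$, and we use copies of $K_a$ only. If $(a,k,\rho)=(3,3,2)$, let $F_0$ consist of two pentagons. Then $|F_0|\equiv M-1\pmod3$, and every independent triple has loss at most $1$.

Otherwise $D=k-1$ and $a\ge3$. Let $J$ be an $(a-1)$-regular graph of girth greater than $2k$. By (F1), its order can be any large even number. So we may choose $J$ of bounded order such that one of $J$ and $J\cup K_{a-1}$ has order congruent to $M-D$ modulo $a$. Let $F_0$ be that graph. By (\ref{girth}), an independent $k$-set has loss at most $k-1$ if it avoids $K_{a-1}$, and at most $1+(k-2)$ otherwise.\qed

For the upper bound, suppose that $G$ is admissible of order $M-D+1$ and has maximum degree at most $d:=a-1$. Since $|G|>ak$, each independent set of size at most $k$ extends to one of size $k$, so by (\ref{loss}) it has loss at most $D-1$. In particular $D\ge1$. Recall that $D\le\rho\le d$ and $D\le k-1$.

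Let $I$ be a largest independent set with $|I|\le k$ and $\lambda(I)\ge|I|$; it may be empty. Then $|I|\le\lambda(I)\le D-1$. Let $G'=G-N[I]$, and let $\lambda'$ denote loss in $G'$. From now on, neighborhoods are taken in $G'$. For an independent set $J$ of $G'$ we have $\lambda(I\cup J)=\lambda(I)+\lambda'(J)$. The choice of $I$ therefore gives
\begin{equation}\label{max}
\lambda'(J)\le|J|-1,\quad\text{i.e.}\quad|N[J]|\ge d|J|+1,\qquad\text{if }1\le|J|\le k-|I|.
\end{equation}
Taking $|J|=1,2$, we see that $G'$ is $d$-regular and that two non-adjacent vertices have at most one common neighbor. Moreover,
$$|G'|\equiv\rho-(D-1-\lambda(I))\not\equiv0\pmod a.$$
So $G'$ has a component which is not complete, and $d\ge2$. Let $C$ be any such component.

Choose $x_1,\dots,x_s\in C$, each after the first at distance exactly two from the set of its predecessors, until $C$ is dominated. Then $s\ge2$, and $J_j=\{x_1,\dots,x_j\}$ satisfies $\lambda'(J_j)\ge j-1$. If $s\ge j:=D+1-|I|$, then $I\cup J_j$ has size $D+1\le k$ and loss at least $D$, which is impossible. Hence
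\begin{equation}\label{s}
2\le s\le D-|I|\le d\qquad\text{and}\qquad s+1\le k-|I|.
\end{equation}
By (\ref{max}), $|N[J_j]|=dj+1$ for $1\le j\le s$. In particular $|C|=ds+1$. By (\ref{max}) again, $C$ has no independent set of size $s+1$, so (\ref{max}) applies to every nonempty independent set of $C$. It also follows that $Q=C\setminus N[J_{s-1}]$ is a clique, of size $d$.

Each $u\in Q$ has exactly one neighbor $u'$ outside $Q$. Since $C\ne K_{d+1}$, the vertex $u'$ has a non-neighbor in $Q$, and hence has only one neighbor in $Q$. So the vertices $u'$ are distinct. They are pairwise non-adjacent, as an edge $u'w'$ would give $u$ and $w'$ two common neighbors. For $z\in Q$, consider the independent $d$-set $J=\{z\}\cup\{u':u\in Q\setminus\{z\}\}$. Each of the $d-1$ vertices of $Q\setminus\{z\}$ has two neighbors in $J$. Since $\lambda'(J)\le d-1$, no other vertex does. Thus the sets $N[u']$, $u\in Q\setminus\{z\}$, are pairwise disjoint.

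If $d\ge3$, varying $z$ shows that all $d$ sets $N[u']$ are pairwise disjoint. Then $|C|\ge d(d+1)>ds+1$, a contradiction.

If $d=2$, then (\ref{s}) gives $s=D=2$ and $I=\emptyset$. Hence every component of $G$ is a triangle or a pentagon. By the definition of $D$, we have $\rho=2$ and $k\ge4$. As $|G|\equiv1\pmod3$, there are at least two pentagons. Two non-adjacent vertices from each of two pentagons form a set of loss $2=D$, again a contradiction.\qed

\section{Proof of Theorem \ref{main}}\label{pf-1}

\subsection{The upper bound}

As in \cite{fox,fl}, we count twice the vertices that are sparse to two of the sets $T_i$. The additional step is to shrink these sets until all other vertices are almost complete to all but one of them.

\begin{lemma}\label{part}
Let $H$ be as in Theorem \ref{main}, with $\delta$ sufficiently small. Every admissible $H$-free graph $G$ of order $N\ge q(n-1)$ has a partition $V=W_1\sqcup\dots\sqcup W_q\sqcup S$ such that each $G[W_i]$ has maximum degree at most $a-1$, and $N+|S|\le qM$.
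\end{lemma}
\pf Let $L=2qka$, $\theta=1/(4L)$, $c=1/(2a+2)$ and $\gamma=c^L/(2a)$. Take $\delta\ll\eps\ll\zeta\ll\gamma$ and apply Lemma \ref{stab}. Call $v$ {\em light at $i$} if $d_{T_i}(v)<\zeta n$.

If $v$ is light at no $j\ne i$, then $d_{T_i}(v)\le a-1$. Indeed, $v$ and $a$ of its neighbors in $T_i$ would have at least $(\zeta-a\eps)n$ common neighbors in each other $T_j$, contrary to Lemma \ref{stab} (iii). In particular, every vertex is light somewhere. Let $P_i\supseteq T_i$ be the set of vertices light at $i$ only. As $G[T_i]$ has maximum degree at most $a-1$, it has an independent set $A_i$ of size at least $n/(2a)$.

Start with $W_i=P_i$, and repeat the following step as long as possible, but at most $L$ times. If some $v\in W_i$ has at least $c|A_j|$ non-neighbors in $A_j$ for some $j\ne i$, remove $v$ from $W_i$ and replace $A_j$ by $A_j\setminus N(v)$. At the end, $|A_i|\ge\gamma n$ for all $i$.

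Let $S=V\setminus\bigcup W_i$. Each $v\in S$ has fewer than $\zeta n$ neighbors in $A_i$ for at least two indices $i$. Choose exactly two, and put $v$ into sets $S_i$ with these indices. Counting the vertices of $T_i$ and of $P_i\setminus T_i$ separately, we get
$$\sum_{v\in W_i}d_{A_i}(v)\le(a-1)|A_i|+(a-1)p\eps n.$$
Lemma \ref{avg} now gives $|W_i|+|S_i|\le M+\theta+\theta|S_i|$. Summing over $i$,
$$N+|S|\le qM+\theta(q+2|S|).$$
Since $qM-N\le qk(a-1)$, it follows that $|S|<L$. The last term is therefore less than $1$, and $N+|S|\le qM$.

As $|S|<L$, the process stopped because no step was possible. So a copy of $K_{1,a}$ in $W_i$ would have at least $|A_j|/2\ge\gamma n/2$ common neighbors in each $T_j$, $j\ne i$, contrary to Lemma \ref{stab} (iii).\qed

Let $G$ be admissible and $H$-free of order $N=r(H,B_{k,n})-1\ge q(n-1)$. Lemma \ref{part} gives $N\le qM-|S|$. Theorem \ref{star}, applied to each $G[W_i]$, gives $N\le q(M-D)+|S|$. Adding these, we obtain $N\le qM-qD/2$, as required.

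\subsection{The lower bounds}

Call a vertex set $Y$ {\em scattered} if every component of $\overline G[Y]$ has at most $a$ vertices. Subsets of scattered sets are scattered. A copy of $H$ contains $K_p(1,a,\dots,a)$, and hence a scattered set of size $qa+1$.

In the graph $F$ of Lemma \ref{F}, scattered sets have at most $a$ vertices. Indeed, a larger one has a spanning complete bipartite subgraph. It then lies in a component of girth at least $5$, so this subgraph is a star with at least $a$ leaves, which is impossible. Thus the join of $q$ copies of $F$ is $H$-free, and $r(H,B_{k,n})\ge q(M-D)+1$.

For the equality cases we need admissible $H$-free graphs of order $q(M-D)+\lfloor qD/2\rfloor$.

\medskip\noindent{\bf The construction.} Let $S$ be the edge set of a loopless multigraph on $\{1,\dots,q\}$ with $\lfloor qD/2\rfloor$ edges and maximum degree at most $D$. (Write the list $1,\dots,q$ out $D$ times and pair off consecutive terms.) Let $S_i$ be the set of edges at $i$. Take the join of $q$ copies of $F$, on sets $W_1,\dots,W_q$. For each $v\in S_i$, reserve its own component $C_{v,i}\cong K_a$ of $F-F_0$ in $W_i$. Add $S$ as an independent set of vertices. For each $v\in S$ with ends $i,j$:
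\begin{itemize}
\item join $v$ to every $W_l$ with $l\ne i,j$;
\item join $v$ to $C_{v,i}\cup C_{v,j}$ and to the copies of $F_0$ in $W_i$ and $W_j$;
\item delete all edges between $C_{v,i}$ and $C_{v,j}$.
\end{itemize}
Call this graph $G$, and put $V_i=W_i\cup S_i$. Note that $|V_i|\le M$.

\begin{claim}
$G$ is admissible.
\end{claim}
\pf Let $K$ be an independent $k$-set. A vertex outside $V_i$ has at most $a$ non-neighbors in $W_i$. So if $K$ lies in no $V_i$, then $|V\setminus N(K)|\le qa+|S|<n$.

Suppose $K\subseteq V_i$. As $|S_i|\le k-1$, the set $K$ meets $W_i$. If some vertex outside $V_i$ had no neighbor in $K$, then $K\cap W_i$ would be a single vertex of some $C_{v,i}$. This forces $S_i\subseteq K$, which is impossible as $v$ is joined to $C_{v,i}$. Hence $V\setminus N(K)\subseteq V_i$.

If $K$ meets $F_0$, then $K\subseteq W_i$ and $S_i\subseteq N(K)$, and we are done because $F$ is admissible. Otherwise $K$ lies in $G[V_i]-F_0$, a disjoint union of cliques of size at least $a$. Then $|V_i\setminus N(K)|\le M-k(a-1)=n-1$.\qed

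\begin{claim}
$G$ is $H$-free if $D=\rho$, and also if $a_3>q\Delta$, where $\Delta=m_0+a+k$.
\end{claim}
\pf Let $D=\rho$, so that each $G[V_i]$ is a disjoint union of cliques. Let $Y$ be scattered. If $Y\cap V_i$ meets two of these cliques, it is connected in $\overline G$. Hence $|Y\cap V_i|\le a$, unless $Y\cap V_i=C_{v,i}\cup\{v\}$ for some $v\in S_i$. This cannot happen at both ends $i,j$ of the same $v$, because $C_{v,i}\cup C_{v,j}$ is connected in $\overline G$. Therefore $|Y|=\sum_i|Y\cap V_i|-|Y\cap S|\le qa$.

Now let $a_3>q\Delta$, and suppose $H\subseteq G$. Each of the $q-1$ largest classes has more than $\Delta$ vertices in some $V_i$. As $G[V_i]$ has maximum degree at most $\Delta$, this $V_i$ meets no other class. So the two smallest classes avoid $q-1$ of the sets $V_i$. Every vertex of $S$ lies in two of these sets, so the two classes lie in a single $W_j$. But $F$ contains no $K_{1,a}$.\qed

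The only remaining case with $\rho<k$ is $(a,k,\rho)=(3,3,2)$, where $D=1$. It suffices to find an admissible graph $G$ of order $2M-1$ with no scattered set of size $7$. We then take the join of $\lfloor q/2\rfloor$ copies of $G$ and, if $q$ is odd, one copy of $F$.

Join two copies of $F$, on $W_1$ and $W_2$, and label each of the four pentagons $u_1u_2u_3u_4u_5$. Let $A_i$ consist of the four vertices of $W_i$ labeled $u_1$ or $u_2$, and $B_i$ of the two labeled $u_3$. Add a vertex $v$ with neighborhood $A_1\cup B_1\cup A_2\cup B_2$. Delete all edges between $A_1$ and $A_2$, and all edges between $B_1$ and $B_2$.

For admissibility it again suffices to consider an independent triple $K\subseteq V_i=W_i\cup\{v\}$. The non-neighborhood in $V_i$ of an outside vertex is $A_i$, $B_i$ or $\{v\}$, so it does not contain $K$. It remains to check that $|N[K]\cap V_i|\ge9$. This holds if $v\in K$, since $v$ has six neighbors in $W_i$. If $v\notin K$, then $K$ has loss at most $1$ in $F$, with equality only if it has two vertices in one pentagon. In that case $v\in N(K)$, which makes up for the loss.

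Suppose that $Y$ is scattered of size $7$. Then $v\in Y$, and $Y_i=Y\cap W_i$ has size $3$ for $i=1,2$. As $Y_i\cup\{v\}$ is disconnected in $\overline G$, either $Y_i\subseteq N(v)$ and $Y_i$ is connected in $\overline G$, or $Y_i$ is a path $u_1u_2u_3$, $u_2u_3u_4$ or $u_5u_1u_2$. In each case $Y_i$ meets $A_i$, so $Y\cap(A_1\cup A_2)$ lies in one component of $\overline G[Y]$. If both $Y_i$ are paths $u_1u_2u_3$, this component has four vertices in $A_1\cup A_2$. Otherwise it has three vertices in some $Y_i\cup\{v\}$ and a fourth in $A_{3-i}$. This contradiction completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Proposition \ref{dep}}

Here $D=1$, and $a\ge1/\beta$ is large. Suppose that $G$ is admissible and $K_3(1,a,b)$-free of order $2M-1$. By Lemma \ref{part} and Theorem \ref{star}, $V=W_1\sqcup W_2\sqcup\{v\}$, where $G[W_i]$ has order $M-1$ and maximum degree at most $d=a-1$. For distinct non-adjacent $x,y\in W_i$, with loss computed in $G[W_i]$, equation (\ref{loss}) gives
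\begin{equation}\label{pair}
\lambda(\{x,y\})+\big|V\setminus(W_i\cup N(x)\cup N(y))\big|\le1.
\end{equation}
If $G[W_i]$ were a disjoint union of cliques, (\ref{pair}) would give $|W_i|\equiv0$ or $-1\pmod a$. But $|W_i|\equiv\rho-1$, so $G[W_i]$ has a non-complete component $C$. Let $X=N(v)\cap C$. We work inside $C$ and show that $|X|\ge d^2/8$.

By (\ref{pair}), two vertices at distance two have degree $d$ and exactly one common neighbor, and at least one of them lies in $X$. Thus $|C|\ge2d+1$, so every vertex is at distance two from another, and $C$ is $d$-regular. If $Q$ is a maximal clique, then each vertex of $Q$ has a neighbor outside $Q$, and no outside vertex has two neighbors in $Q$.

Let $Q$ be a largest clique. If $|Q|\le d/2$, then each edge lies in at most $d/2-2$ triangles, because the common neighbors of its ends form a clique. Hence at least $d^2/2$ vertices are at distance two from any given vertex. If $|Q|>d/2$, pick outside neighbors of $h=\lceil d/2\rceil$ vertices of $Q$, one for each. They are distinct and pairwise non-adjacent, so their neighborhoods cover at least $hd-\binom h2$ vertices. In both cases $|C|\ge d^2/4$.

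Each component of $C-X$ is a clique. Extend it to a maximal clique of $C$, and map each vertex of the component to a neighbor outside that maximal clique. This maps $C\setminus X$ into $X$. The map is injective, by the property of maximal cliques above and because no two vertices of $C\setminus X$ are at distance two. So $|X|\ge|C|/2\ge d^2/8$.

Choose $X_i\subseteq N(v)\cap W_i$ of size $m=\lceil d^2/8\rceil$ for $i=1,2$. A vertex of $X_2$ with at least $2a$ non-neighbors in $X_1$ is a common non-neighbor of at least $a^2$ non-adjacent pairs in $X_1$. By (\ref{pair}), there are at most $\binom m2/a^2\le m/2$ such vertices. Every other vertex of $X_2$ is adjacent to all of a random $a$-subset of $X_1$ with probability at least $(1-3a/m)^a\ge e^{-25}$. Hence some $a$-subset of $X_1$ has at least $e^{-25}m/2\ge b$ common neighbors in $X_2$. Together with $v$ this gives $K_3(1,a,b)$, a contradiction.\qed

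\section{Proof of Theorem \ref{main-2}}\label{pf-2}

By (F1), there is an $(a-1)$-regular graph of order $M-k$ or $M-k+1$ with no cycle of length at most $2k$. It is admissible by (\ref{loss}) and (\ref{girth}). The lower bound follows from Lemma \ref{join}.

For the upper bound, let $\kappa=1-1/(a_1-1)$, $c=1/(4kt)$, $L=q\cdot r(K_{3t},K_k)$ and $\gamma=c^L/(2t)$. Choose
$$\delta\ll1/C\ll\eps\ll\xi\ll\eta\ll\zeta\ll\gamma,$$
and put $d=n^\kappa/\eta$. Let $G$ be admissible and $H$-free of order $N=r(H,B_{k,n})-1$. Since $M\ge n+1$, we may assume that $N\ge qn+Cn^\kappa$. We shall prove that $N\le r_0-1+(q-1)M$. Apply Lemma \ref{stab}; below, (i)--(iii) refer to that lemma.

The plan is to show that one part has large internal degrees, and that this forces bounded degrees in the other parts. Let $Q_i$ be the set of vertices with at most $\eta n$ non-neighbors in each $T_j$, $j\ne i$. Let $S$ be the set of vertices with fewer than $\xi n$ neighbors in $T_j$ for at least two indices $j$. Note that $S\cap Q_i=\emptyset$.

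\begin{claim}\label{few}
At most $C/2$ vertices lie outside $S\cup Q_1\cup\dots\cup Q_q$.
\end{claim}
\pf We bound their number in terms of $\xi,\eta,k,p,t$ only. Let $\xi'=(\xi/2)^{2qt}/4$. Apply (F3) to the uniform measure on a product of some of the sets $T_l$. It shows that among sufficiently many vertices with at least $\xi n$ neighbors in each of these sets, there are $2t$ with at least $\xi'n$ common neighbors in each.

Suppose that many vertices have at least $\xi n$ neighbors in every $T_l$. Take $a_1$ of them with at least $\xi'n$ common neighbors in every $T_l$, and $a_2$ of these common neighbors in $T_1$. By (ii), the resulting $K_{a_1,a_2}$ contradicts (iii).

Each other vertex in question has, for some $i\ne j$, fewer than $\xi n$ neighbors in $T_i$, at least $\xi n$ neighbors in each $T_l$ with $l\ne i$, and more than $\eta n$ non-neighbors in $T_j$. If many vertices share the same $(i,j)$, Ramsey's theorem gives a large clique or a large independent set among them. A large clique contains a $K_{2t}$ with at least $\xi'n$ common neighbors in each $T_l$, $l\ne i$, contrary to (iii). By (F3), a large independent set contains $k$ vertices with at least $\eta^kn/4$ common non-neighbors in $T_j$. They have at least $(1-\eps-k\xi)n$ more in $T_i$, contrary to admissibility.\qed

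\begin{claim}\label{dense}
For some $i$, all but at most $\eta n$ vertices of $T_i$ have more than $d$ neighbors in $Q_i$.
\end{claim}
\pf Suppose not. Fix $i$, and let $S_i=\{v\in S:d_{T_i}(v)<\xi n\}$. More than $\eta n$ vertices of $T_i$ have at most $d$ neighbors in $Q_i$. On average they have at most $\xi|S_i|/\eta$ neighbors in $S_i$, so at least half of them have at most $|S_i|/(2k)$. By (ii), these include an independent $k$-set. Admissibility gives $|Q_i|-kd+|S_i|/2\le n-1$. Summing over $i$ and using Claim \ref{few}, we get
$$N\le q(n-1+kd)+C/2<qn+Cn^\kappa,$$
a contradiction.\qed

We may assume that $i=1$ in Claim \ref{dense}. Write $\Gamma(x)=N(x)\cap Q_1$, and let $X=\{x\in T_1:|\Gamma(x)|>d\}$. For $j\ge2$, say that $u\in T_j$ {\em spoils} $x\in X$ if $u$ has more than $|\Gamma(x)|/(2t)$ non-neighbors in $\Gamma(x)$. By the definition of $Q_1$, each $x$ is spoiled by at most $2t\eta n$ vertices of $T_j$. Let $T_j'$ be the set of vertices of $T_j$ that spoil at most $\sqrt\eta\,n$ vertices. Then $|T_j\setminus T_j'|\le4t\sqrt\eta\,n$.

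As before, call $v$ light at $l$ if $d_{T_l}(v)<\zeta n$. For $j\ge2$, let $P_j$ be the set of vertices light at no $l\ne j$. It contains $T_j$ and avoids the other sets $T_l$, so $|P_j\setminus T_j'|\le5t\sqrt\eta\,n$.

\begin{claim}\label{deg}
For $j\ge2$, each $z\in P_j$ has at most $a-1$ neighbors in $T_j'$.
\end{claim}
\pf Suppose that $U$ is a set of $a$ neighbors of $z$ in $T_j'$. Let $X'$ consist of the vertices of $X$ that are adjacent to all of $U\cup\{z\}$ and are spoiled by no vertex of $U$. Then
$$|X'|\ge(\zeta-\eta-t\eps-t\sqrt\eta)n\ge\zeta n/2.$$
Let $Y$ be the set of common neighbors of $U$ in $Q_1\setminus\{z\}$. Each $x\in X'$ has at least $d/2-1\ge d/4+t$ neighbors in $Y$, and $|Y|\le pn$. By averaging, some $Y_0\subseteq Y$ of size $a_1-1$ has at least
$$\frac{\zeta n}2\left(\frac d{4pn}\right)^{a_1-1}=\frac\zeta2\,(4p\eta)^{-(a_1-1)}\ge t$$
common neighbors in $X'$. Let $X_0$ consist of $a_3$ of them. Then $Y_0\cup\{z\}$, $U$ and $X_0$ are the classes of a $K_3(a_1,a_2,a_3)$. It has at least $(\zeta-3t\eta)n$ common neighbors in each $T_l$, $l\ne1,j$, contrary to (iii).\qed

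From now on, $j$ and $l$ range over $\{2,\dots,q\}$. By Claim \ref{deg}, each $T_j'$ contains an independent set $A_j$ of size at least $n/(2t)$. We shrink these sets, writing $\nu_j(v)=d_{A_j}(v)/|A_j|$ for the current densities. As long as possible, select a vertex $v$, light at $1$ and not selected before, such that for some $j$,
$$\nu_j(v)\le1-c\qquad\text{and}\qquad\nu_l(v)\ge c\ \text{ for all }l\ne j.$$
Give $v$ type $j$, replace $A_j$ by $A_j\setminus N(v)$, and replace each other $A_l$ by $A_l\cap N(v)$.

After at most $L$ steps, all the sets still have size at least $\gamma n$. If $L$ steps were made, the selected vertices of some type $j$ would contain a $K_{3t}$ or an independent $k$-set. A $K_{3t}$ is completely joined to every $A_l$, $l\ne j$, contrary to (iii) with $m=3$. An independent $k$-set has at least $(1-\eps-k\zeta)n+\gamma n>n$ common non-neighbors in $T_1\cup A_j$, contrary to admissibility. So the process stops earlier, and we fix the final sets $A_j$.

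Let $W=\{v:\nu_j(v)>1-c\text{ for all }j\}$. Any $2t$ vertices of $W$ have at least $\gamma n/2$ common neighbors in each $A_j$. By (iii), $G[W]$ is $K_{a_1,a_2}$-free, and so $|W|\le r_0-1$.

Put $w_j(v)=\max\{0,1-k\nu_j(v)\}$. We check that $\sum_jw_j(v)\ge1$ for every $v\notin W\cup\bigcup_jP_j$. If $v$ was selected with type $j$, then $w_j(v)=1$. Otherwise it suffices to find two indices $j$ with $\nu_j(v)<c$, since $kc\le1/2$. If $v$ is light at $1$, two such indices exist, or else $v$ could be selected with a type $j$ minimizing $\nu_j(v)$. If $v$ is not light at $1$, then it is light at two other indices because it lies in no $P_j$. For these, $\nu_j(v)\le\zeta/\gamma<c$.

Finally, Claim \ref{deg} gives
$$\sum_{v\in P_j}d_{A_j}(v)\le(a-1)|A_j|+(a-1)|P_j\setminus T_j'|.$$
Hence $\sum_{v\in P_j}w_j(v)>|P_j|-k(a-1)-1/q$. Adding the inequalities of Lemma \ref{avg} for $A_2,\dots,A_q$, we obtain
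$$(q-1)(n-1)\ge\sum_{v\in V}\sum_jw_j(v)>N-|W|-(q-1)k(a-1)-1.$$
Thus $N\le|W|+(q-1)M\le r_0-1+(q-1)M$, as desired.\qed

\noindent{\bf Proof of Corollary \ref{cor}.} Bohman and Keevash \cite[Theorem 1.1]{bk} proved that if $J$ is a strictly $2$-balanced graph with $v$ vertices and $e$ edges, then for all large $m$ there is a $J$-free graph of order $m$ with minimum degree
$$\Omega\big(m^{1-(v-2)/(e-1)}(\log m)^{1/(e-1)}\big).$$
For $a_1\ge2$, the graph $J=K_{a_1,a_2}$ is strictly $2$-balanced, and $a_2\ge a_1^2-3a_1+3$ is equivalent to $\frac{v-2}{e-1}\le\frac1{a_1-1}$. For $m=n+\lceil Cn^\kappa\rceil$ and large $n$, the minimum degree therefore exceeds $m-n$, and the graph is admissible. So $r_0>n+Cn^\kappa$, and the inequalities follow from Theorem \ref{main-2}.

Now let $a\mid M$. Join an admissible $K_{a_1,a}$-free graph $G_1$ of order $r_0-1$ with $p-2$ graphs, each consisting of $M/a$ disjoint copies of $K_a$. A copy of $K_p(a_1,a,\dots,a)$ in the join is scattered, so it has at least $a_1+a$ vertices in $G_1$. For the three listed pairs, every partition of $a_1+a$ into parts of size at most $a$ has some parts summing to $a_1$. Hence $K_{a_1,a}\subseteq G_1$, a contradiction. So the join is $H$-free, which gives equality.\qed

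\section{Concluding remarks}\label{clu}

The exponential dependence on $a_{p-1}$ in the condition $a_p\le\delta^{a_{p-1}}n$ is necessary. Fix $s=a_{p-1}$, and consider the random graph on $pn$ vertices with edge probability $\pi=1-1/(2p)$. With high probability it is admissible, and any $s$ of its vertices have fewer than $2p\pi^sn$ common neighbors. So $r(H,B_{k,n})>pn$ once $a_p\ge2p\pi^sn$.

The bound on $a_3$ in Theorem \ref{main-2} cannot be dropped either. Let $G_1$ be an admissible $C_4$-free graph of order $r(C_4,B_{k,n})-1=n+e$, so that $e\to\infty$. By Ramsey's theorem and admissibility, all but boundedly many of its vertices have degree greater than $e/k$. As $G_1$ is $C_4$-free, its maximum degree $\Delta$ is then $o(n)$. The join of two copies of $G_1$ contains no $K_3(2,2,b)$ with $b>2\Delta$, since the largest class would force the other two into one copy. Thus $r(K_3(2,2,b),B_{k,n})\ge2r(C_4,B_{k,n})-1$ for such $b$.

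Three questions remain open here. For $a_1=1$, $\rho\ge k$ and $a_3<b_0$, Theorem \ref{main} leaves a gap of $\lfloor(p-1)(k-1)/2\rfloor$, and Proposition \ref{dep} shows that the value can depend on $a_3$. For $a_1\ge4$ and $a_2<a_1^2-3a_1+3$, we do not know whether the second term of the maximum in Theorem \ref{main-2} can be removed. It can whenever there are $K_{a_1,a_2}$-free graphs of every large order $m$ whose minimum degree grows faster than $m^{1-1/(a_1-1)}$, as is widely expected. Finally, we have not decided Conjecture \ref{conj} for $p=2$ and $a_1\ge2$.

\end{document}
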